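\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\tri}{\opname{tri}}
\newcommand{\filt}{\opname{filt}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cx}{{\mathcal X}}
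\newcommand{\cy}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Perverse classes of tensor powers]{Perverse equivalence classes of tensor powers of symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetric algebra whose quiver has exactly one arrow from some loop-free vertex to another. We show that the algebras derived equivalent to a large tensor power of $A$ fall into infinitely many classes under perverse equivalences. This applies to blocks with elementary abelian defect groups in every prime characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Many derived equivalences in modular representation theory are composites of the perverse equivalences of Chuang and Rouquier (\cite{ChuangRouquier,CravenRouquier}). Let us say that two algebras lie in the same \emph{perverse class} if they are joined by a sequence of perverse equivalences. Rouquier \cite[Section 2.6]{Rouquier} asked whether derived equivalent symmetric algebras always lie in the same perverse class. The motivating case is that of blocks with abelian defect groups, the subject of Brou\'e's conjecture.

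The answer is positive in finite representation type by \cite{Aihara}. In the other direction, Dugas \cite{Dugas} found self-equivalences of symmetric algebras which cannot be obtained by mutation. Also, irreducible mutations do not suffice to connect all derived equivalent Brauer graph algebras, see \cite{OpperZvonareva}. The algebras in these examples have singular Cartan matrices, so they are not derived equivalent to blocks. We show that the answer is negative for the large tensor powers of any symmetric algebra satisfying a mild condition.

\begin{theorem}\label{t:main}
There is an absolute constant $n_0$ with the following property. Let $A$ be a symmetric algebra over an algebraically closed field $k$ which has simple modules $S$ and $T$ such that
\begin{equation}\label{e:hyp}
\Ext^1_A(S,S)=0=\Ext^1_A(T,T),\qquad \dim\Ext^1_A(S,T)=1.
\end{equation}
Then for every $n\geq n_0$ the algebras derived equivalent to $A^{\ten n}$ fall into infinitely many perverse classes. If $k=\overline{\mathbb F}_p$, their Morita--Frobenius numbers are unbounded.
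\end{theorem}

No restriction is placed on the characteristic or on the higher extension groups of $A$. In particular, the theorem covers the smallest non-nilpotent groups.

\begin{corollary}\label{c:groups}
Let $p$ be any prime, let $k=\overline{\mathbb F}_p$ and let $n\geq n_0$. Let $H$ be the alternating group of degree $4$ if $p=2$, and the dihedral group of order $2p$ otherwise. Then $k[H^n]$ is a block with a normal elementary abelian defect group. Its derived equivalence class contains infinitely many perverse classes, and algebras with arbitrarily large Morita--Frobenius numbers.
\end{corollary}

Rickard \cite{Rickard13} showed that a block can be derived equivalent to infinitely many basic algebras, and Eisele and Livesey \cite{EiseleLivesey} constructed blocks with arbitrarily large Morita--Frobenius numbers and growing defect. In Corollary~\ref{c:groups} these numbers grow inside one derived equivalence class. We do not claim that the algebras constructed are themselves blocks, so the corollary does not contradict the perverse form of Brou\'e's conjecture. We have not tried to optimise $n_0$.

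The invariant which separates the classes is essentially that of Chuang and Kessar \cite{ChuangKessar}. To change it we use a spherical twist along a non-invariant object, an idea due to Dugas \cite{Dugas}. Our spherical objects are local systems on a fixed three-manifold. The main step is to transport the resulting simple-minded collections to $A^{\ten n}$ without any control over most extension groups of $A$. This is done by pulling back along the majority function of a cube.

Section~\ref{s:smc} deals with simple-minded collections and perverse equivalences. Section~\ref{s:tensor} relates representations of posets to modules over tensor powers. Section~\ref{s:local} treats the local systems, and the theorem is proved in Section~\ref{s:construction}.

Throughout, $k$ is an algebraically closed field and $D$ is the $k$-dual. Algebras and (right) modules are finite-dimensional, $\cd^b(A)$ stands for $\cd^b(\mod A)$, and $\boxtimes$ is the external tensor product. Functors are $k$-linear unless they are called semilinear.

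\section{Simple-minded collections and perverse equivalences}\label{s:smc}

In this section we show that part of a simple-minded collection can be exchanged for another collection, and we introduce an invariant of perverse classes.

\subsection{Simple-minded collections}
For a set $\cx$ of objects of a triangulated category $\cc$, let $\tri(\cx)$ be the strictly full triangulated subcategory which it generates, and let $\filt(\cx)$ be its closure under extensions. A finite set $\cx$ is a \emph{simple-minded collection} in $\cc$ if
\begin{itemize}
\item[-] $\Hom(X,X'[i])=0$ for $X,X'\in\cx$ and $i<0$,
\item[-] $\End(X)=k$ for $X\in\cx$, and $\Hom(X,X')=0$ for distinct $X,X'\in\cx$,
\item[-] $\tri(\cx)=\cc$.
\end{itemize}
By the K\"unneth formula, the external product of simple-minded collections in $\cd^b(A)$ and $\cd^b(A')$ is a simple-minded collection in $\cd^b(A\ten A')$. Derived equivalence preserves symmetry and is compatible with tensor products of algebras \cite{Rickard91}.

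\begin{theorem}[{\cite[Theorem 5.1]{Rickard02}}]\label{t:rickard}
Let $A$ be a symmetric algebra and $\cx$ a simple-minded collection in $\cd^b(A)$. Then there are a symmetric algebra $B$ and a triangle equivalence $\cd^b(A)\to\cd^b(B)$ taking $\cx$ to the simple $B$-modules.
\end{theorem}

The following fact is standard.

\begin{lemma}\label{l:truncate}
Let $\cx$ be a simple-minded collection in $\cc$. Every $C\in\cc$ lies in a triangle $C'\to C\to C''\to C'[1]$ with
\[
C'\in\filt(\cx[i]\mid i\geq1),\qquad C''\in\filt(\cx[i]\mid i\leq0).
\]
\end{lemma}

\begin{proof}
The object $C$ is an iterated extension of shifts of members of $\cx$. In a triangle $X[i]\to E\to X'[j]\to X[i+1]$ with $X,X'\in\cx$ and $i<j$, the last morphism is zero or invertible. So adjacent factors in this order can be swapped or cancelled, until the shifts are non-increasing.
\end{proof}

\subsection{Completion}
The next proof adapts the intermediate extension of \cite[Section 1.4]{BBD}. Truncations are needed because the adjoint functors involved do not preserve bounded complexes.

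\begin{proposition}\label{p:completion}
Let $\cs$ be a set of simple modules over an algebra $A$. Every simple-minded collection $\cx$ in $\tri(\cs)$ is contained in a simple-minded collection in $\cd^b(A)$.
\end{proposition}

\begin{proof}
Choose an idempotent $e\in A$ which annihilates exactly the simple modules in $\cs$. Then $\tri(\cs)$ is the kernel of the functor $\cd^b(A)\to\cd^b(eAe)$, $Y\mapsto Ye$. Choose $a\geq0$ such that the members of $\cx$ have cohomology in degrees $[-a,a]$. For a simple module $T\notin\cs$ put
\[
Z=\tau^{\geq-a}(Te\lten_{eAe}eA),\qquad Z'=\tau^{\leq a}\RHom_{eAe}(Ae,Te).
\]
These are objects of $\cd^b(A)$, and $Z'\in\cd^{\geq0}$. Adjunction gives morphisms $Z\to T\to Z'$ with cones in $\tri(\cs)$, and isomorphisms
\begin{align}
\Hom(Z,Y)&\cong\Hom(Te,Ye)&&\text{for }Y\in\cd^{\geq-a},\label{e:left}\\
\Hom(Y,Z')&\cong\Hom(Ye,Te)&&\text{for }Y\in\cd^{\leq a}.\label{e:right}
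\end{align}
Apply Lemma~\ref{l:truncate} to the cone $C$ of $Z\to Z'$. The octahedral axiom provides an object $W_T$ and triangles
\[
Z\to W_T\to C'\to Z[1],\qquad C''[-1]\to W_T\to Z'\to C''.
\]
In particular $W_Te\cong Te$ and $W_T\in\cd^{\geq-a}$.

Let $X\in\cx$ and $i\leq0$. The first triangle and \eqref{e:left} give $\Hom(W_T,X[i])=0$. The second triangle and \eqref{e:right} give $\Hom(X,W_T[i])=0$. Hence for any simple module $U\notin\cs$ we have $\Hom(C',W_U[j])=0$ for $j\leq1$. It follows that
\[
\Hom(W_T,W_U[i])\cong\Hom(Z,W_U[i])\cong\Hom(Te,Ue[i]).
\]
The last space is $k$ if $T\cong U$ and $i=0$, and is zero otherwise. Finally, $\cx$ and the $W_T$ generate $\tri(\cs)$ and every $T$, and hence $\cd^b(A)$.
\end{proof}

\begin{corollary}\label{c:exchange}
Let $A$ be symmetric, let $\cy$ be a subset of a simple-minded collection in $\cd^b(A)$, and let $\cx$ be a simple-minded collection in $\tri(\cy)$. Then there are a symmetric algebra $B$ and a triangle equivalence $\cd^b(A)\to\cd^b(B)$ which takes the members of $\cx$ to simple modules, and thus takes $\filt(\cx)$ onto a Serre subcategory of $\mod B$.
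\end{corollary}

\begin{proof}
By Theorem~\ref{t:rickard} we may assume that $\cy$ consists of simple modules. Apply Proposition~\ref{p:completion} and then Theorem~\ref{t:rickard} again.
\end{proof}

\subsection{Perverse equivalences and field automorphisms}
A filtration $\emptyset=\cs_0\subseteq\ldots\subseteq\cs_m$ of the set of all simple $A$-modules defines subcategories $\ca_i=\filt(\cs_i)$ and $\cd_i=\tri(\cs_i)$. A triangle equivalence $F:\cd^b(A)\to\cd^b(B)$ is \emph{perverse} (\cite{ChuangRouquier}) if there are such filtrations $\cs_\bullet$ for $A$ and $\cs'_\bullet$ for $B$, and integers $p_i$, such that
\begin{itemize}
\item[-] $F$ restricts to equivalences $\cd_i\to\cd'_i$,
\item[-] the equivalence $\cd_i/\cd_{i-1}\to\cd'_i/\cd'_{i-1}$ induced by $F[-p_i]$ restricts to an equivalence $\ca_i/\ca_{i-1}\to\ca'_i/\ca'_{i-1}$.
\end{itemize}
Morita equivalences and inverses of perverse equivalences are perverse.

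Let $\gamma\in\Aut(k)$. An additive functor $\theta$ is \emph{$\gamma$-semilinear} if $\theta(\lambda f)=\gamma(\lambda)\theta(f)$ for all scalars $\lambda$ and morphisms $f$. For a $k$-linear length category $\ca$, let $\Gamma(\ca)$ be the group of all $\gamma$ such that $\ca$ has a $\gamma$-semilinear self-equivalence fixing each simple object up to isomorphism. Put $\Gamma(A)=\Gamma(\mod A)$. Two properties are immediate:
\begin{itemize}
\item[-] $\Gamma(A)\subseteq\Gamma(\ca)$ for every Serre subcategory $\ca$ of $\mod A$,
\item[-] $\Aut(k/K)\subseteq\Gamma(A)$ if the basic algebra of $A$ is given by a quiver with relations whose coefficients lie in a subfield $K$.
\end{itemize}
For powers of the Frobenius automorphism the following result is due to Chuang and Kessar \cite{ChuangKessar}. Compare also \cite[Section 2]{Dugas}.

\begin{proposition}\label{p:invariant}
If $A$ and $B$ lie in the same perverse class, then $\Gamma(A)=\Gamma(B)$.
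\end{proposition}

\begin{proof}
Let $F$ be perverse as above. It suffices to prove $\Gamma(A)\subseteq\Gamma(B)$. Let $\theta$ be a $\gamma$-semilinear self-equivalence of $\mod A$ fixing the simple modules. Extend it to $\cd^b(A)$ and put $\theta'=F\theta F^{-1}$. We show by induction on $i$ that $Y=\theta'(S)$ is isomorphic to $S$ for $S\in\cs'_i\setminus\cs'_{i-1}$.

The functor $\theta$ preserves each $\cd_i$ and fixes the simple objects of $\ca_i/\ca_{i-1}$. So $Y\cong S$ in $\cd'_i/\cd'_{i-1}$. Hence all composition factors of $H^*(Y)$ lie in $\cs'_{i-1}$, except for one copy of $S$ in degree $0$. By induction $\theta'$ fixes every $U\in\cs'_{i-1}$, so
\[
\Hom(U,Y[j])=0=\Hom(Y,U[j])\qquad\text{for }j\leq0.
\]
Considering the socle of the lowest and the top of the highest cohomology module, we see that $Y$ is a module with top $S$ and socle $S$. As $S$ occurs only once, $Y\cong S$.

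Thus $\theta'$ fixes all simple modules and restricts to a self-equivalence of $\mod B$.
\end{proof}

\section{Posets and tensor powers}\label{s:tensor}

In this section we realise certain hearts in derived categories of posets as Serre subcategories of module categories of algebras derived equivalent to $A^{\ten n}$.

\subsection{Representations of posets}
For a finite poset $\cp$, we regard modules over the incidence algebra $k\cp$ as covariant functors from $\cp$ to vector spaces. We write $S_x$ for the simple module at $x$. Its projective cover $P_x$ is constant on $\{y\mid y\geq x\}$, and its injective hull $I_x$ is constant on $\{y\mid y\leq x\}$.

Extension by zero from an upper subset preserves projectives, and extension by zero from a lower subset preserves injectives. Consequently, extension by zero from any convex subset is fully faithful on bounded derived categories.

Let $R$ be the incidence algebra of $\{0<1\}$. For a finite set $I$, the algebra $R^{\ten I}$ is the incidence algebra of the cube $\{0,1\}^I$. For $J\subseteq I$ and $\alpha\in\{0,1\}^J$, we write $X|_\alpha$ for the restriction of $X\in\cd^b(R^{\ten I})$ to the face whose $J$-coordinates are $\alpha$. This face is identified with $\{0,1\}^{I\setminus J}$.

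\subsection{One-way pairs}
Call a pair $(S_0,S_1)$ of simple modules \emph{one-way} if it satisfies \eqref{e:hyp} and in addition $\Ext^i(S_1,S_0)=0$ for $i\leq4$.

\begin{lemma}\label{l:oneway}
If a symmetric algebra $A$ satisfies \eqref{e:hyp}, then $A^{\ten3}$ is derived equivalent to a symmetric algebra with a one-way pair.
\end{lemma}

\begin{proof}
Put $X_0=S^{\boxtimes3}$ and $X_1=T^{\boxtimes3}[2]$. By the K\"unneth formula, $\Hom(X_0,X_1[i])$ vanishes for $i\leq0$ and is one-dimensional for $i=1$. Likewise $\Hom(X_1,X_0[i])=0$ for $i\leq4$, and $\Hom(X_a,X_a[1])=0$ for $a=0,1$. Apply Corollary~\ref{c:exchange} to $\cx=\{X_0,X_1\}$ and $\cy=\{S^{\boxtimes3},T^{\boxtimes3}\}$.
\end{proof}

Let $A'$ be a basic algebra with a one-way pair $(S_0,S_1)$. Its quotient by the idempotents of the other simple modules is $R$. We therefore have inflation functors $\cd^b(R^{\ten I})\to\cd^b(A'^{\ten I})$, which we omit from the notation.

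\begin{lemma}\label{l:comparison}
Let $X,Y\in\cd^b(R^{\ten I})$ have cohomology in degrees $[c,c+3]$ for some $c$. Assume that
\[
\Hom(X|_\alpha,Y|_\beta[i])=0\qquad\text{for }i<0
\]
whenever $J\subseteq I$ has one or two elements and $\alpha\leq\beta$ in $\{0,1\}^J$. Then
\[
\Hom_{\cd^b(R^{\ten I})}(X,Y[i])\longrightarrow\Hom_{\cd^b(A'^{\ten I})}(X,Y[i])
\]
is bijective for $i\leq1$.
\end{lemma}

\begin{proof}
Put $Q=R\lten_{A'}R$, and complete the multiplication map to a triangle $Q'\to Q\to R\to Q'[1]$ of complexes of $R$-bimodules. By adjunction we have triangles
\[
\RHom_R(S_a,S_b)\to\RHom_{A'}(S_a,S_b)\to\RHom_R(S_a\lten_RQ',S_b)\to
\]
for $a,b\in\{0,1\}$. The first map is bijective on cohomology in degrees $\leq1$, and $R$ is hereditary. Represent $Q'$ by a minimal right bounded complex of projective bimodules. The triangles show that the multiplicity of $Re_a\ten e_bR$ in degree $-d$ is zero for $d\leq1$, and is $\dim\Ext^d_{A'}(S_a,S_b)$ for $d\geq2$. In particular $(a,b)=(1,0)$ occurs only for $d\geq5$.

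Now $R^{\ten I}\lten_{A'^{\ten I}}R^{\ten I}\cong Q^{\boxtimes I}$. The cocone of $Q^{\boxtimes I}\to R^{\ten I}$ is an iterated extension of the complexes
\[
Q_J=Q'^{\boxtimes J}\boxtimes R^{\ten(I\setminus J)},\qquad\emptyset\neq J\subseteq I.
\]
So it suffices to show that $\RHom(X\lten Q_J,Y)$ has no cohomology in degrees $\leq1$. We filter $Q_J$ by brutal truncations.

Tensoring $X$ with the part of $Q_J$ in degrees $\leq-5$ gives an object of $\cd^{\leq c-2}$. Since $Y\in\cd^{\geq c}$, this part contributes only in degrees $\geq2$.

A non-zero term of $Q_J$ in degree $-d\geq-4$ has $d\geq2|J|$, so $|J|\leq2$. It is a finite sum of bimodules
\[
(R^{\ten J}e_\alpha\ten e_\beta R^{\ten J})\boxtimes R^{\ten(I\setminus J)}\qquad\text{with }\alpha\leq\beta.
\]
Such a summand contributes $\RHom(X|_\alpha,Y|_\beta)[-d]$, which has cohomology in degrees $\geq2$ by assumption.
\end{proof}

\subsection{The majority function}
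For $x\in\{0,1\}^5$, let $|x|$ be the sum of its coordinates. Put $\mu(x)=1$ if $|x|\geq3$, and $\mu(x)=0$ otherwise. For $I=\{1,\ldots,N\}\times\{1,\ldots,5\}$, we also write $\mu:\{0,1\}^I\to\{0,1\}^N$ for the product of $N$ copies of this map. It is monotone, so it defines an exact pull-back functor $\mu^*$.

\begin{lemma}\label{l:majority}
Let $J\subseteq I$ with $0\leq|J|\leq2$, and let $\alpha\leq\beta$ in $\{0,1\}^J$. For $X,Y\in\cd^b(R^{\ten N})$ there is a natural isomorphism
\[
\RHom(X,Y)\cong\RHom\bigl((\mu^*X)|_\alpha,(\mu^*Y)|_\beta\bigr).
\]
In particular, $\mu^*$ is fully faithful on bounded derived categories.
\end{lemma}

\begin{proof}
Let $\mu_\alpha,\mu_\beta:\{0,1\}^{I\setminus J}\to\{0,1\}^N$ be the restrictions of $\mu$ to the two faces. Since $\mu_\alpha\leq\mu_\beta$, there is a natural transformation $\mu_\alpha^*\to\mu_\beta^*$. This gives a natural map
\[
\RHom(X,Y)\to\RHom(\mu_\alpha^*X,\mu_\alpha^*Y)\to\RHom(\mu_\alpha^*X,\mu_\beta^*Y).
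\]
By d\'evissage it suffices to prove that it is invertible when $X$ and $Y$ are indecomposable projective modules. These are external products, so we may assume $N=1$. As $|J|\leq2$, both $\mu_\alpha$ and $\mu_\beta$ send the least element to $0$ and the greatest element to $1$.

If $X=P_0$, then $\mu_\alpha^*X$ is the projective module at the least element. The map is then the identity of $Y(0)$.

If $X=P_1$, then $\mu_\alpha^*X$ is the extension by zero of the constant module on the upper subset $U=\mu_\alpha^{-1}(1)$. This extension functor is exact and left adjoint to restriction. On $U$ the module $\mu_\beta^*Y$ is constant with value $Y(1)$, and it is injective there because $U$ has a greatest element. The map is then the identity of $Y(1)$.
\end{proof}

\begin{lemma}\label{l:halves}
The modules $\mu^*S_x$, for $x\in\{0,1\}^N$, belong to one simple-minded collection in $\cd^b(A'^{\ten5N})$.
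\end{lemma}

\begin{proof}
Taking external products, we may assume $N=1$. Let $\cx\subseteq\cd^b(R^{\ten5})$ consist of
\[
S_y[1]\ \ (|y|=1,2),\qquad\mu^*S_0,\quad\mu^*S_1,\qquad S_z[-1]\ \ (|z|=3,4).
\]
These objects generate all simple $R^{\ten5}$-modules. Write two of them as $U[a]$ and $V[b]$ with modules $U$ and $V$. The conditions on $\Hom(U[a],V[b+i])$ for $i\leq0$ are clear if $b\leq a$. If $b>a$, then all groups $\Ext^*(U,V)$ vanish, since we are in one of the following cases.
\begin{itemize}
\item[-] $U$ is supported on the upper subset $\mu^{-1}(1)$, and $V$ on its complement.
\item[-] $U=\mu^*S_0$ and $V=S_y$. Over $\mu^{-1}(0)$, the module $U$ is the projective at the least element, which is not $y$.
\item[-] $U=S_z$ and $V=\mu^*S_1$. Over $\mu^{-1}(1)$, the module $V$ is the injective at the greatest element, which is not $z$.
\end{itemize}
Thus $\cx$ is simple-minded.

We check the assumption of Lemma~\ref{l:comparison}. For $i<0$, the group $\Ext^{i+b-a}(U|_\alpha,V|_\beta)$ can be non-zero only if $i=-1$, $U=S_z$ and $V=S_y$. In that case $z$ and $y$ would agree outside $J$, and $\alpha\leq\beta$ would force $z\leq y$, which is impossible.

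So $\cx$ remains simple-minded in the subcategory of $\cd^b(A'^{\ten5})$ generated by the simple $R^{\ten5}$-modules. Now apply Proposition~\ref{p:completion}.
\end{proof}

\begin{proposition}\label{p:embedding}
Let $A$ be a symmetric algebra satisfying \eqref{e:hyp}. Let $\cp$ be a convex subset of $\{0,1\}^N$, and let $\cx$ be a simple-minded collection in $\cd^b(k\cp)$ with cohomology in degrees $[0,3]$. Then for every $n\geq15N$ there is a symmetric algebra $B$, derived equivalent to $A^{\ten n}$, such that $\filt(\cx)$ is equivalent to a Serre subcategory of $\mod B$.
\end{proposition}

\begin{proof}
Since $S$ has no self-extensions, $Z\mapsto Z\boxtimes S$ identifies $\mod B$ with a Serre subcategory of $\mod(B\ten A)$. We may therefore assume $n=15N$. By Lemma~\ref{l:oneway} we may replace $A^{\ten n}$ by $A'^{\ten5N}$, where $A'$ is basic and symmetric and has a one-way pair. Let $\iota$ be the composite
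\[
\cd^b(k\cp)\longrightarrow\cd^b(R^{\ten N})\xrightarrow{\ \mu^*\ }\cd^b(R^{\ten5N})\longrightarrow\cd^b(A'^{\ten5N}).
\]
Objects $X,Y\in\filt(\cx)$ have cohomology in degrees $[0,3]$, and $\Hom(X,Y[i])=0$ for $i<0$. By Lemma~\ref{l:majority}, their pull-backs satisfy the assumption of Lemma~\ref{l:comparison}. Hence
\[
\Hom(X,Y[i])\cong\Hom(\iota X,\iota Y[i])\qquad\text{for }i\leq1.
\]
It follows that $\iota$ restricts to an equivalence $\filt(\cx)\to\filt(\iota\cx)$, and that $\iota\cx$ is a simple-minded collection in $\tri(\iota S_x\mid x\in\cp)$. We conclude by Lemma~\ref{l:halves} and Corollary~\ref{c:exchange}.
\end{proof}

\section{Local systems and spherical twists}\label{s:local}

In this section we find a single poset whose simple-minded collections detect roots of unity of arbitrarily large order.

\subsection{Rigid local systems}
Put $(\ell,s)=(3,3)$ if $k$ has characteristic $2$, and $(\ell,s)=(2,4)$ otherwise. Let $M$ be the closed oriented Seifert fibred three-manifold over the sphere with $s$ exceptional fibres of type $(\ell,1)$ and fundamental group
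\[
\pi=\langle x_1,\ldots,x_s,h\mid h\text{ central},\ x_i^\ell h=1,\ x_1\cdots x_s=1\rangle,
\]
see \cite[Chapter 5]{Orlik}. The quotient $\Delta=\pi/\langle h\rangle$ is the plane crystallographic group $\Z^2\rtimes\langle\rho\rangle$, where $\rho\in SL_2(\Z)$ has order $\ell$.

In the abelianisation of $\pi$ we have $h=-\ell x_i$ and $sh=0$. As $s$ is a power of $\ell$, the group $H_1(M,\Z)$ is a finite $\ell$-group, and so $H^1(\pi,k)=0$. Poincar\'e duality gives $H_2(M,\Z)=0$, and therefore $H_2(\pi,\Z)=0$. Since $k^\times$ is divisible, $H^2(\pi,k^\times)=0$.

Fix an odd integer $r>1$ which is invertible in $k$, and a primitive $r$-th root of unity $\zeta$.

\begin{lemma}\label{l:local}
There is a local system $L$ of rank $r$ on $M$ such that
\begin{itemize}
\item[(a)] some commutator in $\pi$ acts on $L$ as the scalar $\zeta^2$,
\item[(b)] $H^i(M,L^*\ten L)$ is $k$ for $i=0,3$, and is zero otherwise.
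\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the algebra with basis $u_v$, for $v\in(\Z/r)^2$, and product $u_vu_w=\zeta^{\det(v,w)}u_{v+w}$. Conjugation by $u_v$ multiplies $u_w$ by $\zeta^{2\det(v,w)}$. This pairing is non-degenerate because $r$ is odd, so $E\cong M_r(k)$.

Let $v\in\Z^2$ act on $E$ by conjugation with $u_v$, and let $\rho$ act by $u_w\mapsto u_{\rho w}$. This defines a homomorphism $\pi\to\Delta\to PGL_r(k)$. It lifts to $GL_r(k)$ because $H^2(\pi,k^\times)=0$. Let $L$ be the corresponding local system. Preimages of the standard generators of $\Z^2$ act as multiples of $u_{(1,0)}$ and $u_{(0,1)}$, which gives (a).

As a representation, $L^*\ten L$ is $E=k\oplus E'$, where $E'$ is spanned by the $u_w$ with $w\neq0$. The restriction of $E'$ to $\Z^2$ is a sum of non-trivial characters, so $H^*(\Z^2,E')=0$. The Hochschild--Serre spectral sequence gives $H^*(\Delta,E')=0$. Since $h$ is central and acts trivially on $E'$, a second application gives $H^*(\pi,E')=0$.

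Hence $H^0(M,E)=k$ and $H^1(M,E)=H^1(\pi,E)=0$. As $E$ is self-dual, (b) follows by Poincar\'e duality.
\end{proof}

\subsection{Spherical objects}
Fix a finite triangulation of $M$. Let $\ck$ be the set of its non-empty simplices, ordered by reverse inclusion, and put $\Lambda=k\ck$. Thus $P_\sigma$ is supported on the faces of $\sigma$, and $I_\sigma$ on the simplices containing $\sigma$. The algebra $\Lambda$ has finite global dimension, so the derived Nakayama functor $\nu$ is a Serre functor of $\cd^b(\Lambda)$. We regard $L$ as a $\Lambda$-module, with $L_\sigma$ the space of sections over the closed simplex $\sigma$.

\begin{lemma}\label{l:spherical}
The module $L$ is $3$-spherical, that is,
\[
\RHom(L,L)\cong k\oplus k[-3]\qquad\text{and}\qquad\nu L\cong L[3].
\]
Moreover, $\RHom(S_\sigma,L)\cong k^r[-\dim\sigma]$ and $\RHom(L,P_\sigma)\cong k^r[-3]$.
\end{lemma}

\begin{proof}
The simplicial coboundary defines a complex $I^\bullet$ with $I^j=\bigoplus_{\dim\sigma=j}L_\sigma\ten I_\sigma$. Its value at $\tau$ is the cochain complex of the simplex $\tau$ with coefficients in $L$. So it is an injective resolution of $L$, which gives the formula for $\RHom(S_\sigma,L)$.

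The complex $\Hom(L,I^\bullet)$ is the cochain complex of $M$ with coefficients in $L^*\ten L$. Its cohomology is given by Lemma~\ref{l:local}(b).

The complex $\nu^{-1}L$ is obtained from $I^\bullet$ by replacing each $I_\sigma$ with $P_\sigma$. Its value at $\tau$ consists of the cochains supported on simplices containing $\tau$. It therefore computes the compactly supported cohomology of the open star of $\tau$ with coefficients in $L$. The orientation of $M$ identifies this with $L_\tau[-3]$, compatibly with passage to faces. Thus $\nu^{-1}L\cong L[-3]$.

Finally, $\RHom(L,P_\sigma)\cong D\RHom(P_\sigma,L[3])\cong k^r[-3]$.
\end{proof}

By \cite[Proposition 2.10]{SeidelThomas} there is a triangle self-equivalence $\Phi$ of $\cd^b(\Lambda)$, the twist along $L$, with triangles
\[
\RHom(L,X)\ten L\to X\to\Phi X\to,\qquad\Phi^{-1}X\to X\to D\RHom(X,L)\ten L\to.
\]
In view of Lemma~\ref{l:spherical}, they specialise to
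\begin{equation}\label{e:twist}
P_\sigma\to\Phi P_\sigma\to L^{\oplus r}[-2]\to,\qquad L^{\oplus r}[\dim\sigma-1]\to\Phi^{-1}S_\sigma\to S_\sigma\to.
\end{equation}

\subsection{A heart which remembers the local system}
Twisting the simple $\Lambda$-modules only produces another copy of $\mod\Lambda$. To record $L$, we add one element which is left untwisted.

Choose a vertex $u$ of the triangulation and a new symbol $*$. Put $\omega=\{u,*\}$ and $\cp=\ck\cup\{\omega\}$, again ordered by reverse inclusion. Let $N-1$ be the number of vertices of the triangulation. Then $\cp$ is a convex subset of the poset of all subsets of an $N$-element set, which we identify with $\{0,1\}^N$. Neither $\cp$ nor $N$ depends on $r$.

\begin{proposition}\label{p:heart}
There is a simple-minded collection $\cx$ in $\cd^b(k\cp)$, with cohomology in degrees $[0,3]$, such that every element of $\Gamma(\filt(\cx))$ fixes $\zeta$.
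\end{proposition}

\begin{proof}
Step 1: We construct a silting object. View $\cd^b(\Lambda)$ as a full subcategory of $\cd^b(k\cp)$. The module $S_\omega$ is injective, and the radical of $P_\omega$ is $P_u$. So for $Y\in\cd^b(\Lambda)$ we have
\begin{gather*}
\RHom(P_\omega,Y)=0=\RHom(Y,S_\omega),\\
\RHom(Y,P_\omega)\cong\RHom(Y,P_u).
\end{gather*}
Put $G=(\Phi^{-1}\Lambda)[-2]\oplus P_\omega$. By the first triangle in \eqref{e:twist}, the $\Lambda$-module
\[
\Hom\bigl((\Phi^{-1}\Lambda)[-2],P_\omega[i]\bigr)\cong H^{i+2}(\Phi P_u)
\]
is zero for $i>0$, and is $L^{\oplus r}$ for $i=0$. Hence $\Hom(G,G[i])=0$ for $i>0$. Since $G$ generates $\cd^b(k\cp)$ as a thick subcategory, it is a silting object. Its endomorphism algebra $\Lambda'$ is the one-point extension of $\Lambda$ by $L^{\oplus r}$. That is, $\mod\Lambda$ is a Serre subcategory of $\mod\Lambda'$, and the projective cover of the one additional simple module has radical $L^{\oplus r}$.

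\smallskip
Step 2: We determine the corresponding collection. By \cite[Section 5]{KoenigYang}, the category
\[
\ch=\{X\mid\Hom(G,X[i])=0\text{ for }i\neq0\}
\]
is the heart of a bounded t-structure, and $\Hom(G,?):\ch\to\mod\Lambda'$ is an equivalence. Let
\[
\cx=\{(\Phi^{-1}S_\sigma)[-2]\mid\sigma\in\ck\}\cup\{S_\omega\}.
\]
The formulas of Step 1 show that these objects lie in $\ch$ and are sent to the simple $\Lambda'$-modules. So $\cx$ is simple-minded and $\filt(\cx)=\ch$. By the second triangle in \eqref{e:twist}, the cohomology of $(\Phi^{-1}S_\sigma)[-2]$ lies in degrees $2$ and $3-\dim\sigma$. Thus $\cx$ has cohomology in degrees $[0,3]$.

\smallskip
Step 3: Let $\theta$ be a $\gamma$-semilinear self-equivalence of $\mod\Lambda'$ fixing the simple modules. It fixes the indecomposable projectives and their radicals, and it preserves $\mod\Lambda$. By the Krull--Schmidt theorem, $\theta L\cong L$.

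Applying $\gamma$ to matrix entries defines a $\gamma$-semilinear self-equivalence $X\mapsto X^\gamma$ of $\mod\Lambda$ which fixes the simple modules. Hence $\theta X\cong\theta_0(X^\gamma)$ for a linear self-equivalence $\theta_0$ fixing the simple modules. Choose isomorphisms $\theta_0P_\sigma\cong P_\sigma$. For $\sigma\leq\tau$, the functor $\theta_0$ then acts on the line $\Hom(P_\tau,P_\sigma)$ by a non-zero scalar, and these scalars are multiplicative along chains. So $\theta_0$ is given by tensoring with a local system $\chi$ of rank one.

We obtain $L\cong L^\gamma\ten\chi$. Commutators act trivially on $\chi$, so Lemma~\ref{l:local}(a) gives $\gamma(\zeta^2)=\zeta^2$. As $r$ is odd, $\gamma(\zeta)=\zeta$.
\end{proof}

\section{Constructing symmetric algebras from local systems}\label{s:construction}

In this section we combine the preceding results and prove the statements of the introduction.

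\subsection{The algebras $B_r$}
Section~\ref{s:local} uses one of two fixed triangulated manifolds. Let $n_0$ be the larger of the two resulting values of $15N$.

\begin{theorem}\label{t:roots}
Let $A$ be a symmetric algebra satisfying \eqref{e:hyp}, and let $n\geq n_0$. For every odd integer $r>1$ invertible in $k$ there is a symmetric algebra $B_r$, derived equivalent to $A^{\ten n}$, such that every element of $\Gamma(B_r)$ fixes all $r$-th roots of unity.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:embedding} to the collection $\cx$ of Proposition~\ref{p:heart}. The resulting algebra $B_r$ satisfies $\Gamma(B_r)\subseteq\Gamma(\filt(\cx))$.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that there are only finitely many perverse classes, with basic representatives $C_1,\ldots,C_t$. The coefficients of their relations generate a finitely generated subfield $K$ of $k$, and $\Aut(k/K)\subseteq\Gamma(C_i)$ for all $i$. By Proposition~\ref{p:invariant}, $\Aut(k/K)\subseteq\Gamma(B_r)$ for all $r$ as in Theorem~\ref{t:roots}.

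A finitely generated field contains only finitely many roots of unity. So for some such $r$ there is an $r$-th root of unity $\zeta\notin K$. It is separable over $K$ and $k$ is algebraically closed, so some element of $\Aut(k/K)$ moves $\zeta$. This contradicts Theorem~\ref{t:roots}.

Now let $k=\overline{\mathbb F}_p$, with Frobenius automorphism $\varphi$. The Morita--Frobenius number of $B_r$ is the least $f\geq1$ such that $\mod B_r$ has a $\varphi^f$-semilinear self-equivalence. Let $m$ be the number of simple $A^{\ten n}$-modules, which is also the number of simple $B_r$-modules. The $m!$-th power of such an equivalence fixes every simple module, so $\varphi^{f\cdot m!}\in\Gamma(B_r)$. By Theorem~\ref{t:roots}, $r$ divides $p^{f\cdot m!}-1$. Hence $f>(\log_pr)/m!$, which is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:groups}]
The quiver of $kH$ has three vertices if $p=2$, and two vertices otherwise. In both cases it has no loops, and exactly one arrow from each vertex to each other vertex. So $kH$ is connected and satisfies \eqref{e:hyp}. Then $k[H^n]=(kH)^{\ten n}$ is a block, and its defect group is the Sylow $p$-subgroup of $H^n$, which is normal and elementary abelian. Apply Theorem~\ref{t:main}.
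\end{proof}

Some hypothesis on $A$ is necessary in Theorem~\ref{t:main}. Tensor powers of a local algebra are local, and an algebra derived equivalent to a local algebra is Morita equivalent to it \cite{RouquierZimmermann}. We do not know whether the theorem holds for every connected symmetric algebra with at least two simple modules.

\end{document}
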